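\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\title{A Short Proof of Weak Uniqueness for Vlasov-McKean Equations under Lyapunov-Type Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mehri and Stannat on weighted total variation stability and weak uniqueness for path-dependent Vlasov-McKean equations with measurable drift. The law of one solution is written as a change of measure of the other, and the Cauchy-Schwarz inequality is applied to the square root of the density. One of the two terms in the original estimate then disappears, together with the integrability assumption that controlled it. In the resulting Lyapunov criterion, a fourth moment is replaced by a second moment.
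\end{abstract}

\section{Introduction}

This note gives a simpler proof of the stability and uniqueness theorem of Mehri and Stannat \cite[Theorem 2.4]{MS}. That theorem compares two weak solutions with a common dispersion coefficient $\sigma$ and drifts $\sigma\tilde b_1$, $\sigma\tilde b_2$. We derive it from the following bound on the $\phi$-weighted total variation distance between their marginals:
\begin{equation}\label{intro}
\big\|\mu^{(1)}_t-\mu^{(2)}_t\big\|_\phi^2
\le \Big(\int\phi^2\,\de\mu^{(1)}_t+\int\phi^2\,\de\mu^{(2)}_t\Big)\,
\E\int_0^t|\tilde b_1-\tilde b_2|^2(s,X^{(1)})\,\de s .
\end{equation}
The model equation of \cite[Example 1.1]{MS} shows how such a bound gives uniqueness.

\begin{example}
Let $f:\R\to\R$ be measurable and put $\phi=1+|f|$. Consider two solutions of
\[
\de X_t=\E f(X_t)\,\de t+\de W_t
\]
with the same initial law and with $\E\phi^2(X^{(i)}_t)\le K$ on $[0,T]$. By \eqref{intro}, their drifts $m_i(t)=\E f(X^{(i)}_t)$ satisfy
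\[
|m_1(t)-m_2(t)|^2\le 2K\int_0^t|m_1(s)-m_2(s)|^2\,\de s .
\]
Gronwall's lemma gives $m_1=m_2$, so the two solutions have the same law.
\end{example}

Uniqueness proofs based on Girsanov's theorem and total variation were given by Mishura and Veretennikov \cite{MV} and by Lacker \cite{La18}, among others. Lacker's argument combines relative entropy with Pinsker's inequality and is the closest to ours in spirit. It treats bounded $\tilde b$ and the unweighted distance. Lacker \cite{La21} and Han \cite{Han} reach unbounded interactions through the weighted Pinsker inequality of Bolley and Villani \cite{BV}. That inequality requires exponential moments, which are not assumed in \cite{MS}.

For state-dependent coefficients, weighted total variation is treated analytically in \cite{BRS,MRS} and by Girsanov's theorem in \cite{RZ}. Hong, Liu and Stannat \cite{HLS} have recently compared stopped Girsanov densities to prove uniqueness under continuity in a weighted Lipschitz distance.

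The proof in \cite{MS} places two stopped densities on a third probability space and compares them by $|e^x-e^y|\le|x-y|(e^x+e^y)$. The stopping is removed by means of weak convergence, a truncation of the weight, and a lower semicontinuity lemma. The resulting bound contains a mixed moment of the weight and the drift difference, which must be carried through the uniqueness argument.

In the present note we remove the stopping by monotone convergence, before estimating anything. This leaves a single density $Z$ on the space of the first solution. The factorization $1-Z=(1+\sqrt Z)(1-\sqrt Z)$ then separates the weight from the drifts, and only the mean of $\log Z$ has to be computed. The changes of measure on the third space, the weak limits, the truncation, the semicontinuity lemma and the mixed moment are no longer needed.

The tools are classical. Lemma \ref{lem} combines two standard inequalities for the Hellinger distance; see the appendix of \cite{DS}. One of them, the bound by relative entropy, is applied to McKean-Vlasov models in \cite{NPR}. Removing a drift up to a stopping time is the usual way to identify a density \cite[Proposition 5.3.10]{KS}, \cite[Chapter 7]{LS}, and is also done in \cite{MS}. As in \cite{MS}, the last step is the Osgood-Bihari argument. Our contribution is to arrange these tools so that they give the whole theorem.

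Section 2 contains the proof (Theorem \ref{main}), the comparison with the original statement (Remark \ref{compare}) and the Lyapunov criterion (Corollary \ref{cor}). We make explicit two conventions that the proof in \cite{MS} uses tacitly. Section 3, on which nothing else depends, shows that the theorem is false without either of them. The existence results of \cite{MS} are independent of this theorem and are not considered here.

\section{Uniqueness Result}

For a signed measure $\mu$ on $\R^d$ and a measurable weight $\phi:\R^d\to(0,\infty)$, write $\|\mu\|_\phi:=\int\phi\,\de|\mu|$. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem}
Let $Y$ be a random vector in $\R^d$, and let $Z>0$ be a random variable with $\E Z=1$ and $\E|\log Z|<\infty$. If $\mu$ and $\nu$ are the laws of $Y$ under $\PP$ and $Z\cdot\PP$, then
\[
\|\mu-\nu\|_\phi^2\le 2\,\E[-\log Z]\int\phi^2\,\de(\mu+\nu).
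\]
\end{lemma}

\begin{proof}
The measure $\mu-\nu$ is the image of $(1-Z)\cdot\PP$ under $Y$. By Cauchy-Schwarz,
\[
\|\mu-\nu\|_\phi^2\le\big(\E[\phi(Y)|1-Z|]\big)^2
\le\E\big[\phi^2(Y)(1+\sqrt Z)^2\big]\;\E\big[(1-\sqrt Z)^2\big].
\]
The first factor is at most $2\,\E[\phi^2(Y)(1+Z)]=2\int\phi^2\,\de(\mu+\nu)$. The second equals $2\,\E[1-\sqrt Z]$, which is at most $\E[-\log Z]$ because $1-r\le-\log r$.
\end{proof}

Let $T,\tau>0$ and $\cC:=C([-\tau,T],\R^d)$. Let $\mathcal M_T$ be the set of measurable flows $(\mu_t)_{t\in[-\tau,T]}$ of signed measures on $\R^d$, and fix an initial law $\Xi$ on $C([-\tau,0],\R^d)$. The Vlasov-McKean equation is
\begin{equation}\label{VM}
\begin{dcases}
\de X_t=\sigma(t,X)\tilde b(t,X,\mu)\,\de t+\sigma(t,X)\,\de W_t, & t\in[0,T],\\
X_t=\xi_t, & t\in[-\tau,0],\\
\mu_t=\mathcal L(X_t), & t\in[-\tau,T],
\end{dcases}
\end{equation}
where $\tilde b:[0,T]\times\cC\times\mathcal M_T\to\R^{d_1}$ and $\sigma:[0,T]\times\cC\to\R^{d\times d_1}$. All coefficients are measurable and adapted: their value at time $t$ is determined by the restriction of their arguments to $[-\tau,t]$. We also need the driftless equation
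\begin{equation}\label{driftless}
\de X^0_t=\sigma(t,X^0)\,\de W_t,\qquad X^0|_{[-\tau,0]}=\xi .
\end{equation}

\begin{definition}\label{def}
A \emph{weak solution} consists of a filtered probability space, a Wiener process $W$ in $\R^{d_1}$ for its filtration, an $\mathcal F_0$-measurable $\xi$ with law $\Xi$, and a continuous adapted process $X$ satisfying the equation. The drift and $|\sigma(\cdot,X)|^2$ must be almost surely integrable on $[0,T]$. Filtrations are augmented in the usual way.

Equation \eqref{driftless} has a \emph{unique strong solution} if there is a measurable map $F$ such that $F(\xi,W)$ is a solution and, on any such space, every solution up to a stopping time $\zeta\le T$ agrees almost surely with $F(\xi,W)$ on $[-\tau,\zeta]$.
\end{definition}

\begin{remark}
Uniqueness thus includes stopped solutions, as in the local uniqueness of \cite[Chapter III]{JS}. This is the sense in which \cite{MS} uses the hypothesis: the proof there applies $F$ to the stopped processes $X^{(i)}_{\cdot\wedge\zeta^{(i)}_n}$. The usual uniqueness proof for locally Lipschitz $\sigma$ covers stopped solutions. Uniqueness only among solutions on all of $[0,T]$ would not suffice, by Example \ref{ex-local}.
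\end{remark}

\begin{theorem}\label{main}
Assume that \eqref{driftless} has a unique strong solution. For $i=1,2$, let $\tilde b_i:[0,T]\times\cC\to\R^{d_1}$ be measurable and adapted, and let $X^{(i)}$ be a weak solution of
\begin{equation}\label{linear}
\de X^{(i)}_t=\sigma(t,X^{(i)})\big(\tilde b_i(t,X^{(i)})\,\de t+\de W^{(i)}_t\big),
\qquad X^{(i)}|_{[-\tau,0]}=\xi^{(i)}\sim\Xi,
\end{equation}
on a space with probability $\Q^{(i)}$ and expectation $\E_i$. Suppose that
\begin{equation}\label{finite}
\int_0^T|\tilde b_j(s,X^{(i)})|^2\,\de s<\infty\quad\Q^{(i)}\text{-a.s.},\qquad i,j=1,2.
\end{equation}
Put $\mu^{(i)}_t:=\mathcal L(X^{(i)}_t)$ and $D_i(t):=\E_i\int_0^t|\tilde b_1-\tilde b_2|^2(s,X^{(i)})\,\de s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $t\in[0,T]$ and every measurable $\phi:\R^d\to(0,\infty)$,
\begin{equation}\label{estimate}
\big\|\mu^{(1)}_t-\mu^{(2)}_t\big\|_\phi^2
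\le\min\{D_1(t),D_2(t)\}\sum_{i=1}^2\E_i\big[\phi^2(X^{(i)}_t)\big].
\end{equation}

\item Suppose moreover that $\tilde b_i(t,x)=\tilde b(t,x,\mu^{(i)})$. Let $\varphi_t:\R^d\to(0,\infty)$, $t\in[0,T]$, and $\psi:[0,T]\times\cC\to[0,\infty)$ be measurable. Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$, with $\int_{0^+}\de r/g(r)=\infty$, and set $g(\infty):=\sup g$. With
\[
u(t):=\sup_{s\in[0,t]}\big\|\mu^{(1)}_s-\mu^{(2)}_s\big\|_{\varphi_s}^2,
\]
assume that for all $t\in[0,T]$ and $x\in\cC$ the value $g(u(t))$ is finite and
\begin{equation}\label{modulus}
\big|\tilde b(t,x,\mu^{(1)})-\tilde b(t,x,\mu^{(2)})\big|\le\psi(t,x)\,g^{1/2}(u(t)).
\end{equation}
If some $h\in L^1([0,T])$ satisfies
\begin{equation}\label{moment}
\sum_{i=1}^2\E_i\big[\varphi_t^2(X^{(i)}_t)\big]\,\E_i\big[\psi^2(s,X^{(i)})\big]\le h(s),
\qquad 0\le s\le t\le T,
\end{equation}
then $X^{(1)}$ and $X^{(2)}$ have the same law on $\cC$.
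\end{enumerate}
\end{theorem}

We use Girsanov's theorem in its bounded form \cite[Section 3.5]{KS}. If $\theta$ is progressive and $\int_0^T|\theta_s|^2\de s$ is bounded by a constant, then $\exp(-\int_0^T\theta_s\cdot\de W_s-\frac12\int_0^T|\theta_s|^2\de s)$ is the density of an equivalent probability measure. This measure agrees with the original one on $\mathcal F_0$, and under it $W+\int_0^\cdot\theta_s\,\de s$ is a Wiener process.

\begin{proof}
\emph{Step 1: the density.} On the space of $X^{(1)}$, put
\[
\delta_s:=(\tilde b_2-\tilde b_1)(s,X^{(1)}),\qquad
Z_t:=\exp\Big(\int_0^t\delta_s\cdot\de W^{(1)}_s-\frac12\int_0^t|\delta_s|^2\,\de s\Big).
\]
We claim that for every $t\in[0,T]$ and every measurable $f:\cC\to[0,\infty)$,
\begin{equation}\label{density}
\E_2\big[f(X^{(2)}_{\cdot\wedge t})\big]=\E_1\big[Z_t\,f(X^{(1)}_{\cdot\wedge t})\big].
\end{equation}
Fix $n\ge1$. For $x\in\cC$, let
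\[
\zeta(x):=t\wedge\inf\Big\{r\in[0,T]:\int_0^r\big(|\tilde b_1|^2+|\tilde b_2|^2\big)(s,x)\,\de s\ge n\Big\}.
\]
On the space of $X^{(i)}$, set $\zeta_i:=\zeta(X^{(i)})$ and $f_i:=f(X^{(i)}_{\cdot\wedge\zeta_i})\mathbf 1_{\{\zeta_i=t\}}$, and define
\begin{align*}
B^{(i)}&:=W^{(i)}+\int_0^{\cdot\wedge\zeta_i}\tilde b_i(s,X^{(i)})\,\de s,\\
L^{(i)}_j&:=\exp\Big(\int_0^{\zeta_i}\tilde b_j(s,X^{(i)})\cdot\de B^{(i)}_s
-\frac12\int_0^{\zeta_i}|\tilde b_j(s,X^{(i)})|^2\,\de s\Big),\qquad j=1,2.
\end{align*}
Then $1/L^{(i)}_i$ is the Girsanov density for $\theta_s=\tilde b_i(s,X^{(i)})\mathbf 1_{\{s\le\zeta_i\}}$. Hence, under $\PP^{(i)}:=(1/L^{(i)}_i)\cdot\Q^{(i)}$, the process $B^{(i)}$ is a Wiener process independent of $\xi^{(i)}\sim\Xi$, and $X^{(i)}$ solves \eqref{driftless} with this noise up to $\zeta_i$.

It follows that $X^{(i)}$ and $F(\xi^{(i)},B^{(i)})$ agree up to $\zeta_i$. So do the integrals defining $\zeta$ along these two paths, whence $\zeta_i=\zeta(F(\xi^{(i)},B^{(i)}))$. The $\PP^{(i)}$-law of $(\zeta_i,X^{(i)}_{\cdot\wedge\zeta_i},B^{(i)})$ therefore does not depend on $i$. Neither does that of $(f_i,L^{(i)}_2)$, since the It\^o integral in $L^{(i)}_2$ is a limit in probability of elementary integrals given by the same functions of this triple on both spaces. Thus
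\begin{equation}\label{chain}
\E_2[f_2]=\E_{\PP^{(2)}}\big[L^{(2)}_2f_2\big]=\E_{\PP^{(1)}}\big[L^{(1)}_2f_1\big]
=\E_1\big[(L^{(1)}_2/L^{(1)}_1)f_1\big].
\end{equation}
Substituting the definition of $B^{(1)}$ gives $L^{(1)}_2/L^{(1)}_1=Z_{\zeta_1}$, so the right side is $\E_1[Z_tf_1]$. By \eqref{finite}, $f_i\uparrow f(X^{(i)}_{\cdot\wedge t})$ almost surely as $n\to\infty$. Monotone convergence in \eqref{chain} proves \eqref{density}.

\medskip
\emph{Step 2: the estimate.} By symmetry we may assume $D_1(t)\le D_2(t)$. We may also assume $D_1(t)<\infty$, since otherwise there is nothing to prove. The It\^o integral in $\log Z_t$ is then square integrable and centered, so $2\,\E_1[-\log Z_t]=D_1(t)$. By \eqref{density}, $\E_1Z_t=1$ and $X^{(1)}_t$ has law $\mu^{(2)}_t$ under $Z_t\cdot\Q^{(1)}$. Lemma \ref{lem} now gives \eqref{estimate}.

\medskip
\emph{Step 3: uniqueness.} By \eqref{estimate}, \eqref{modulus} and \eqref{moment},
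\[
\big\|\mu^{(1)}_t-\mu^{(2)}_t\big\|_{\varphi_t}^2
\le\sum_{i=1}^2\E_i\big[\varphi_t^2(X^{(i)}_t)\big]D_i(t)
\le\int_0^th(s)g(u(s))\,\de s=:v(t).
\]
The function $v$ is finite, absolutely continuous and nondecreasing. Hence $u\le v$, and $v'\le h\,g(v)$ almost everywhere. For every $\varepsilon>0$,
\[
\int_\varepsilon^{\varepsilon+v(T)}\frac{\de r}{g(r)}
=\int_0^T\frac{v'(s)}{g(\varepsilon+v(s))}\,\de s\le\int_0^Th(s)\,\de s .
\]
Letting $\varepsilon\downarrow0$ forces $v(T)=0$. Thus $\mu^{(1)}=\mu^{(2)}$, so $\tilde b_1=\tilde b_2$ and $Z_T=1$. By \eqref{density}, the laws on $\cC$ coincide.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{main} contains both assertions of \cite[Theorem 2.4]{MS}. To see this, write $A^{(i)}_t:=\int_0^t|\tilde b_1-\tilde b_2|^2(s,X^{(i)})\,\de s$. The first assertion there is that, for continuous $\phi$,
\begin{equation}\label{old}
\big\|\mu^{(1)}_t-\mu^{(2)}_t\big\|_\phi
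\le\sum_{i=1}^2\E_i\big[\phi(X^{(i)}_t)A^{(i)}_t\big]
+\sum_{i=1}^2\Big(\E_i\big[\phi^2(X^{(i)}_t)\big]D_i(t)\Big)^{1/2}.
\end{equation}
By \eqref{estimate} and $\sqrt{a+b}\le\sqrt a+\sqrt b$, the second sum alone is an upper bound.

The second assertion is uniqueness, assuming \eqref{modulus} for all pairs of flows that agree on $[-\tau,0]$, and assuming integrability of
\begin{equation}\label{oldmoment}
\begin{split}
h(s):=\sup_{t\in[s,T]}\sum_{i=1}^2\Big\{&\E_i\big[\varphi_t(X^{(i)}_t)A^{(i)}_t\big]\,
\E_i\big[\varphi_t(X^{(i)}_t)\psi^2(s,X^{(i)})\big]\\
&+\E_i\big[\varphi_t^2(X^{(i)}_t)\big]\,\E_i\big[\psi^2(s,X^{(i)})\big]\Big\}.
\end{split}
\end{equation}
This $h$ satisfies \eqref{moment}. The further assumption in \cite{MS} that $\int_0^T|\tilde b_i(s,X^0)|^2\de s<\infty$ is not needed.

The finiteness of $g(u(t))$ in \eqref{modulus} is tacit in \cite{MS}. The proof there differentiates $v$ as a real-valued function, and $v(T)<\infty$ implies $u(T)<\infty$. Finiteness is automatic if $g$ is bounded or if $\sup_t\E_i\varphi_t(X^{(i)}_t)<\infty$ for $i=1,2$. It cannot be dropped in general, by Example \ref{ex-finite}.
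\end{remark}

The Lyapunov criterion \cite[Corollary 2.5]{MS} follows, with its condition $\eta^4+\varphi^2\le CV$ weakened to (C3) below.

\begin{corollary}\label{cor}
Assume that \eqref{driftless} has a unique strong solution. Let
\[
\tilde b(t,x,\mu)=\int_{[-\tau,0]}\int_{\R^d}\tilde\beta(t,s,x,y)\,\mu_{t+s}(\de y)\,\kappa(\de s),
\]
where $\tilde\beta$ is measurable and adapted and $\kappa$ is a probability measure. Let $V\ge0$ be of class $C^{1,2}$ on $[-\tau,T]\times\R^d$, and let $\varphi>0$ and $\eta\ge0$ be measurable on the same set. Suppose that for a constant $C>0$ and all values of the arguments,
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\partial_tV(t,x_t)+\langle\nabla V(t,x_t),\sigma(t,x)\tilde\beta(t,s,x,y)\rangle
+\frac12\mathrm{tr}\big(\sigma\sigma^T(t,x)\mathrm D^2V(t,x_t)\big)\le CV(t,x_t)$,
\item $|\tilde\beta(t,s,x,y)|\le C\varphi(t+s,y)\,\eta(t+s,x_{t+s})$,
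\item $\eta^2(t,y)+\varphi^2(t,y)\le C(1+V(t,y))$,
\item $\sup_{s\in[-\tau,0]}\E V(s,\xi_s)<\infty$.
\end{enumerate}
Then any two weak solutions of \eqref{VM} with initial law $\Xi$ have the same law.
\end{corollary}

\begin{proof}
Let $X^{(1)},X^{(2)}$ be weak solutions. By It\^o's formula and (C1), the nonnegative process $e^{-Ct}V(t,X^{(i)}_t)$ is at most $V(0,\xi^{(i)}_0)$ plus a local martingale starting at zero. Localization and Fatou's lemma give $\E_iV(t,X^{(i)}_t)\le e^{Ct}\,\E V(0,\xi_0)$ for $t\ge0$. By (C3) and (C4), there is therefore a constant $K$ with
\[
\E_i\big[(\eta^2+\varphi^2)(t,X^{(i)}_t)\big]\le K,\qquad t\in[-\tau,T],\quad i=1,2.
\]
Take $\varphi_t=\varphi(t,\cdot)$, $g(r)=r$ and $\psi(t,x)=C\int\eta(t+s,x_{t+s})\,\kappa(\de s)$. Then $u(T)\le4K$, and (C2) gives both \eqref{modulus} and $|\tilde b(t,x,\mu^{(j)})|\le\sqrt K\,\psi(t,x)$. By (C3), $\psi(\cdot,x)$ is bounded for each $x\in\cC$, so \eqref{finite} holds. Finally, Jensen's inequality gives \eqref{moment} with $h=2C^2K^2$, and Theorem \ref{main}(b) applies.
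\end{proof}

\begin{example}
Let $\sigma$ be the identity matrix, $\kappa$ the Dirac measure at $0$, and $p>0$. Suppose that
\[
\langle x_t,\tilde\beta(t,x,y)\rangle\le C(1+|x_t|^2),\qquad
|\tilde\beta(t,x,y)|\le C(1+|x_t|^p)(1+|y|^p).
\]
Corollary \ref{cor}, with $V(y)=(1+|y|^2)^p$ and $\varphi(y)=\eta(y)=1+|y|^p$, gives weak uniqueness whenever $\sup_s\E|\xi_s|^{2p}<\infty$. With the same $\eta$, the condition $\eta^4\le CV$ would require moments of order $4p$.
\end{example}

\section{Necessity of the Two Conventions}

In both examples $d=d_1=1$ and $T=1$.

\begin{example}[Uniqueness must include stopped solutions]\label{ex-local}
Let $\Gamma\subset\cC$ be the set of paths that are constant on $[0,\varepsilon]$ for some $\varepsilon>0$. Put $\sigma(0,\cdot)=\sigma(1,\cdot)=0$ and, for $0<t<1$,
\[
\sigma(t,x):=\begin{dcases}
0, & x\in\Gamma,\\
1, & x\notin\Gamma\text{ and }\min_{s\in[0,t]}x_s>x_0-1,\\
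(1-t)^{-1}, & \text{otherwise}.
\end{dcases}
\]
This coefficient is measurable and adapted. Let $Y$ solve \eqref{driftless} on all of $[0,1]$. The event $\{Y\notin\Gamma\}$ belongs to $\mathcal F_{0+}$, so it is independent of $W$. On this event, $Y=Y_0+W$ until $W$ hits $-1$, and a hit before time $1$ would make $\int_0^1\sigma^2(t,Y)\,\de t$ infinite. Such a hit has positive probability, so $Y\in\Gamma$ almost surely. Thus, for every initial condition, the only solution on $[0,1]$ is the constant one.

Now take $\xi=0$ and $\tilde b_1(t,x)=\tilde b_2(t,x)=(1+x_t)^{-1}\mathbf 1_{\{x_t>-1\}}$. Let $R$ be a three-dimensional Bessel process started at $1$. Both $0$ and $R-1$ solve \eqref{linear} and satisfy \eqref{finite}. Their marginals differ, although the right side of \eqref{old} vanishes for $\phi=1$.
\end{example}

\begin{example}[The modulus must be finite]\label{ex-finite}
Take $\sigma=1$, $\xi=0$, $g(r)=r$ and $\psi(t,x)=t$. Let $\varphi_0\equiv1$ and $\varphi_t\equiv1/t$ for $t>0$. Put $\tilde b(t,x,\mu)=1$ if $t>0$ and
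\[
\limsup_{k\to\infty}k\,\big\|\mu_{1/k}-\mathcal N(0,1/k)\big\|_1=\infty,
\]
and $\tilde b(t,x,\mu)=0$ otherwise. If $\sup_{s\in[0,t]}\|\mu_s-\nu_s\|_{\varphi_s}$ is finite, then $\tilde b(t,x,\mu)=\tilde b(t,x,\nu)$ by the triangle inequality. So \eqref{modulus} holds for all pairs of flows once an infinite right side is admitted.

Since $\|\mathcal N(s,s)-\mathcal N(0,s)\|_1\sim\sqrt{2s/\pi}$ as $s\downarrow0$, both $W_t$ and $W_t+t$ solve \eqref{VM}. Uniqueness therefore fails, although the drift is bounded and the function \eqref{oldmoment} is at most $4$.
\end{example}

\end{document}
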